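# EIP-1559 with Strategic Users: Tight Welfare Bounds without Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ethereum sells block space through EIP-1559, which adjusts a base fee in response to demand. Babaioff and Nisan proved that this mechanism is nearly efficient when patient users bid truthfully, and they left the analysis of strategic users open. We determine the exact price of anarchy under sealed bids. With patient users, every Bayes–Nash equilibrium obtains a $1-1/e$ fraction of the offline optimal welfare. When values may decay arbitrarily over time, the fraction is $0.4569\ldots$. Both constants are tight. The bounds allow arbitrarily correlated demand and private information about the future, and they hold up to an additive term for the initial and minimum fees. *They do not require the base fee to converge.* Instead, we adapt the epoch argument that Gaitonde, Li, Light, Lucier and Slivkins developed for budget pacing. We also prove constant guarantees when losing bids are public, and for a variant with any number of resources.

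## 1 Introduction

A blockchain can process only a limited volume of transactions, and it uses fees to decide which ones. Ethereum's mechanism, EIP-1559 [4], posts a *base fee* for each block. The fee rises after a block that exceeds a target size and falls after a block that is below it. When a block cannot hold everyone willing to pay the base fee, users compete by adding tips.

A user who finds the fee too high can wait. Waiting lowers demand today, which lowers tomorrow's fee, which changes who else wants to wait. The users are therefore playing a dynamic game. Its price path can be very irregular: the base fee can be chaotic even under stationary, non-strategic demand [11].

Existing welfare guarantees set this game aside. Babaioff and Nisan [2] show that EIP-1559 is nearly optimal for patient users who buy as soon as the fee is below their value. They note that such users would profit from shading their bids, and they pose a strategic analysis under uncertainty about the future as an open challenge. Ben Eliezer and Nisan [5] extend the algorithmic theory to decaying values and multiple resources, and they also leave incentives open. *How much welfare does EIP-1559 retain when users choose both when to buy and how much to tip?*

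### 1.1 Our Contributions

We study the update rule that Ethereum deploys, including its block size cap and first-price tips. There are finitely many users, and each one can move the fee. Arrivals, sizes, values, private signals and the horizon have an arbitrary joint distribution. As in [2, 5], the benchmark is the best offline schedule whose blocks stay within the target size.

**First Result: Equilibrium Welfare.** With sealed bids, every Bayes–Nash equilibrium obtains a $1-1/e$ fraction of the benchmark if users are patient. If values are only known to be non-increasing in time, the fraction is $\beta/(1+\beta)=0.4569\ldots$, where $\beta=0.8414\ldots$ is the root in $(0,1)$ of
$$\ln\frac1{1-\beta}=1+\beta. \tag{1.1}$$
Neither constant depends on the step size of the fee update. To our knowledge, no equilibrium welfare guarantee was previously known for EIP-1559 with users who can wait.

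**Second Result: Tightness.** Neither constant can be improved. For patient users, the loss occurs even with tiny transactions, no tips, and blocks that are never full. Strategic waiting alone therefore breaks the near-optimality proved in [2].

**Extensions.** If losing bids are public, so that others can retaliate against a failed attempt to buy, a $3/40$ fraction is still guaranteed. With many resources, updating fees after each transaction gives a fraction close to $0.4569$, whatever the number of resources.

**Techniques.** Gaitonde et al. [8] study bidders who move a pacing multiplier in proportion to spend minus target spend. They cut time into epochs, on each of which the update rule forces enough spending regardless of the multiplier's path. They then charge lost welfare to payments. We treat the base fee as the seller's pacing multiplier, with block size in the role of spend. Our epochs are defined at every price level and account for tips. We show that revenue covers the price of the target capacity *even after each payment is truncated at the lowest price still to come*. This truncation is what gives the tight bound for patient users.

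**Organization.** Section 2 sets up the game. Section 3 proves the guarantees and Section 4 proves tightness. Section 5 contains the extensions. Three short lemmas are proved in the appendix.

### 1.2 Related Work

**Fee markets.** Roughgarden [14] analyzes the incentives of myopic participants in EIP-1559. Ferreira et al. [7] study welfare with impatient users and stochastic demand, and Angeris et al. [1] bound regret against fixed prices. Leonardos et al. [12] telescope the update rule to control the average block size despite chaos. Equilibria with delay costs are known for stationary queueing models without an adaptive base fee [10, 15].

The closest works are [2, 5], which both take declared values as the input. The guarantee of [2] is $1-O(\eta)$ for step size $\eta$, given a bounded number of extra blocks. For $d$ resources, patient users and Ethereum's parameters, [5] obtain about $0.32$ with a builder that optimizes each block. They also show that a greedy builder can obtain as little as $O(1/d)$.

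**Price of anarchy.** The randomized deviation with density $1/(1-y)$ comes from Syrgkanis and Tardos [17, 18], and covering thresholds by revenue follows Hartline et al. [9]. Deviations that imitate equilibrium play until a purchase were used for sequential auctions in [13, 17]. For unit-demand bidders, those papers obtain $1/2$ under complete information and about $0.316$ with independent types. Their auctions have no reserve price that reacts to past sales.

Our two constants have also appeared in static first-price auctions. The constant $1-1/e$ is tight for correlated values [16], and $0.4569$ is tight for a mixture of utility and value maximizers [6]. Our lower bounds borrow the price distributions of those examples. What is new in them is that these distributions arise in equilibria of the fee dynamics.

## 2 Our Model and Preliminaries

**The Market.** Blocks are produced at times $t=1,\dots,T$, after which the game ends. Each of finitely many users $i$ has an arrival time $a_i$, a size $q_i>0$, and a value $v_i(t)\ge0$ per unit of size for inclusion in block $t\ge a_i$. Values are non-increasing in $t$, which covers both deadlines and discounting. Users are *patient* if each $v_i(t)$ is a constant $v_i$.

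**The Mechanism.** The parameters are a target $B>0$, a cap $cB$ with $c>1$, a step size $\eta\in(0,1)$, and fees $p_1\ge p_{\min}>0$. Ethereum uses $c=2$ and $\eta=1/8$. We assume $q_i\le(c-1)B$, so for $c=2$ one transaction may be as large as the target.

In block $t$, the pending users simultaneously bid a price per unit. A bid is *valid* if it is at least the base fee $p_t$, and the excess over $p_t$ is the tip. A user abstains by bidding $0$. The builder scans the valid bids from highest to lowest, with a fixed tie-breaking order, and includes each transaction that still fits under the cap. Included users pay their bids and leave. If $Q_t$ is the total size included, then
$$p_{t+1}=\max\Big\{p_{\min},\;p_t\Big(1+\eta\,\frac{Q_t-B}{B}\Big)\Big\}.$$
The second argument of the maximum is at least $(1-\eta)p_{\min}$. Hence
$$p_{t+1}-p_t\le \eta\,p_t\,\frac{Q_t-B}{B}+\eta\,p_{\min}. \tag{2.1}$$

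**Information and Equilibrium.** Nature draws the horizon, all arrivals, sizes and values, and a sequence of private signals for each user. The joint distribution is arbitrary, except that the horizon and the values are bounded. Signals may carry information about the future, and they also supply any randomness that users need.

When she bids in block $t$, a user knows her arrival time and size, her values and signals up to time $t$, and the earlier blocks with their winning bids and sizes. A strategy is a measurable map from this information to a bid. Thus bids are *sealed*: a losing bid is not shown to other users. Section 5.1 removes this assumption.

Let $\tau_i$ be the block that includes user $i$, let $b_i$ be her bid there, and put $w_i=v_i(\tau_i)$. If she is never included, put $\tau_i=\infty$ and $b_i=w_i=0$. Her utility is $q_iu_i$, where $u_i=w_i-b_i$. An *equilibrium* is a strategy profile in which no user can raise her expected utility by changing her own strategy.

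**Welfare.** The welfare is $W=\sum_iq_iw_i$. The benchmark $\mathrm{OPT}$ is the maximum of $\sum_{i,t}q_iv_i(t)x_{it}$ over all $x_{it}\ge0$, indexed by $a_i\le t\le T$, such that
$$\sum_tx_{it}\le1\ \text{ for all }i,\qquad \sum_iq_ix_{it}\le B\ \text{ for all }t. \tag{2.2}$$
It is computed with full knowledge of nature's draw. The mechanism cannot serve values below $p_{\min}$, and the fee needs time to descend from $p_1$. As in [5], this leads to an additive term, here
$$A=B\,(p_{\min}T+p_1/\eta).$$

**Thresholds.** The *threshold* $\pi_t$ of block $t$ is the least $\pi\ge p_t$ such that the bids strictly above $\pi$ have total size at most $B$.

**Lemma 2.1.** *Fix a block $t$ and the bids in it.*

*(a) Vary one user's bid. If she is included with some bid, then she is included with every higher bid. While she is left out, the block does not depend on her bid.*

*(b) A pending user who unilaterally changes her bid to any number above $\pi_t$ is included.*

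*(c) If $\pi_t>p_t$, then the included bids of at least $\pi_t$ have total size greater than $B$.*

By (c), the definition of $\pi_t$ gives the same number when applied only to the included bids. So thresholds can be read from past blocks.

## 3 Equilibrium Guarantee: Approximate Welfare

The following theorems hold for all mechanism parameters and all priors.

**Theorem 3.1.** *If users are patient, every equilibrium satisfies*
$$\mathbb E[W]\ge\Big(1-\frac1e\Big)\,\mathbb E[\mathrm{OPT}]-\mathbb E[A].$$

**Theorem 3.2.** *For arbitrary non-increasing values, every equilibrium satisfies*
$$\mathbb E[W]\ge\frac{\beta}{1+\beta}\,\mathbb E[\mathrm{OPT}]-\mathbb E[A].$$

### 3.1 Proof Sketch and Intuition

Suppose the benchmark places user $i$ in block $t$. If $\pi_t$ is low, she should be able to secure high utility. If $\pi_t$ is high, the mechanism should collect high revenue. Both claims need care.

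A deviation may change all later fees. We therefore use a deviation that stays invisible until the deviator is included, after which later fees no longer matter to her.

A block with a high base fee may be empty and raise nothing. But the fee is high only because earlier blocks were large. We make this precise by summing the update rule over epochs.

A third difficulty is that user $i$ may have bought at a high price *before* the cheap block $t$. Her value must then be charged to her payment, which we are already using to cover thresholds. Counting payments twice leads to Theorem 3.2. For patient users we can split each payment instead. The part up to the lowest future threshold covers capacity, and the remainder covers the user's own value.

### 3.2 Proof Preliminaries

**Definition 3.3.** An interval of blocks $[s,t]$ is an *epoch* if $\pi_k\ge\pi_t$ for all $k\in[s,t]$. Its *level* is $\pi_t$.

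Write $R_k(\ell)=\sum_{i:\tau_i=k}q_i\min\{b_i,\ell\}$ for the revenue of block $k$ truncated at $\ell$. The next lemma is our counterpart of the epoch lemma in [8]. It holds for every sequence of bids.

**Lemma 3.4.** *If $[s,t]$ is an epoch with level $\ell$, then*
$$\sum_{k=s}^tR_k(\ell)\ge(t-s+1)\,B\,(\ell-p_{\min})+\frac B\eta\,(p_{t+1}-p_s).$$
*Consequently, if $[1,T]$ is partitioned into epochs and $\ell_k$ is the level of the epoch containing $k$, then*
$$\sum_{k=1}^TR_k(\ell_k)\ge B\sum_{k=1}^T\ell_k-A. \tag{3.1}$$

*Proof.* We first show that for each $k\in[s,t]$,
$$R_k(\ell)\ge B\ell+\min\{p_k,\ell\}\,(Q_k-B). \tag{3.2}$$
If $\ell\le p_k$, both sides equal $\ell Q_k$. Otherwise $\pi_k\ge\ell>p_k$. By Lemma 2.1(c), at least $B$ units then pay at least $\ell$. The other $Q_k-B$ units pay at least $p_k$, which proves (3.2).

Let $\Phi(p)=\int_0^p\min\{1,\ell/z\}\,dz$. This function is concave, with $0\le\Phi'\le1$ and $p\,\Phi'(p)=\min\{p,\ell\}$. By (2.1) and (3.2),
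$$\Phi'(p_k)(p_{k+1}-p_k)\le\frac\eta B\big(R_k(\ell)-B\ell+Bp_{\min}\big). \tag{3.3}$$
For $k<t$, concavity shows that the left side is at least $\Phi(p_{k+1})-\Phi(p_k)$. For $k=t$ we have $p_t\le\pi_t=\ell$, so $\Phi'(p_t)=1$ and $\Phi(p_t)=p_t$. The left side is then $p_{t+1}-\Phi(p_t)$.

The left sides of (3.3) therefore sum to at least $p_{t+1}-\Phi(p_s)\ge p_{t+1}-p_s$, which is the first claim. Over a partition, the fee differences add up to $p_{T+1}-p_1\ge-p_1$, which gives (3.1). ∎

We next turn to the users.

**Lemma 3.5.** *In every equilibrium, $u_i\ge0$ almost surely for every user $i$.*

For $y\in[0,1)$, consider the following deviation. In each block $t$, user $i$ bids the larger of $y\,v_i(t)$ and the bid prescribed by her equilibrium strategy. Let $D_i(y)$ be her resulting utility per unit, on the same draw of nature. All other symbols continue to refer to equilibrium play.

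**Lemma 3.6.** *Almost surely, for all $y\in[0,1)$:*

*(a) $D_i(y)\ge\min\{u_i,(1-y)w_i\}\ge0$.*

*(b) If $t\in[a_i,T]$, $t<\tau_i$ and $y\,v_i(t)>\pi_t$, then $D_i(y)\ge(1-y)v_i(t)$.*

*Proof.* Suppose the two plays have the same blocks before time $t$, and $i$ is still pending. Then all other users bid identically at time $t$. If the deviator is left out, Lemma 2.1(a) shows that she is also left out in equilibrium and that the two blocks agree. By induction, the plays agree until the time $\sigma$ at which the deviator is included, and $\sigma\le\tau_i$.

If $\sigma<\tau_i$, her prescribed bid loses in block $\sigma$, so her winning bid is $y\,v_i(\sigma)$. Then $D_i(y)=(1-y)v_i(\sigma)\ge(1-y)w_i$. If $\sigma=\tau_i$, then $D_i(y)=\min\{u_i,(1-y)w_i\}$, including when both times are infinite. Together with Lemma 3.5, this proves (a).

Under the hypothesis of (b), Lemma 2.1(b) gives $\sigma\le t<\tau_i$. Hence $D_i(y)=(1-y)v_i(\sigma)\ge(1-y)v_i(t)$. ∎

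### 3.3 Proofs of Theorems 3.1 and 3.2

Let $x$ be an optimal solution of (2.2) for the realized draw.

**Step 1: Averaging the Deviations.** For $\gamma\in(0,1)$, define
$$I_i(\gamma)=\int_0^\gamma\frac{D_i(y)}{1-y}\,dy\ \ge 0.$$
In equilibrium, $\mathbb E[q_iD_i(y)]\le\mathbb E[q_iu_i]$ for every $y$. Therefore
$$\mathbb E[q_iI_i(\gamma)]\le\ln\frac1{1-\gamma}\cdot\mathbb E[q_iu_i]. \tag{3.4}$$
Integrating Lemma 3.6(b) over those $y\le\gamma$ with $y\,v_i(t)>\pi_t$ gives
$$I_i(\gamma)\ge\gamma\,v_i(t)-\pi_t\qquad\text{for all }t\in[a_i,T]\text{ with }t<\tau_i. \tag{3.5}$$

**Step 2: Patient Users.** Let $\lambda=1-1/e$, and let $\ell_t=\min_{t\le k\le T}\pi_k$ be the lowest threshold from time $t$ onward. Define the overpayment $o_i=(b_i-\ell_{\tau_i})^+$ for included users, and $o_i=0$ for the others. We claim that
$$I_i(\lambda)+o_i\ge\lambda v_i-\ell_t\qquad\text{for all }t\in[a_i,T]. \tag{3.6}$$
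Choose $k\ge t$ with $\pi_k=\ell_t$. If $k<\tau_i$, the claim follows from (3.5). Otherwise $\ell_{\tau_i}\le\pi_k=\ell_t$, so $o_i\ge b_i-\ell_t$. In this case Lemma 3.6(a) gives $D_i(y)\ge(1-y)v_i$ whenever $yv_i\ge b_i$. Thus $I_i(\lambda)\ge\lambda v_i-b_i$, and adding the two bounds proves (3.6).

The left side of (3.6) is non-negative. Multiplying by $q_ix_{it}$, summing, and using (2.2), we obtain
$$\sum_iq_i\big(I_i(\lambda)+o_i\big)\ge\lambda\,\mathrm{OPT}-B\sum_t\ell_t.$$
Each maximal interval on which $\ell_t$ is constant ends in a block with $\pi_t=\ell_t$. These intervals are therefore epochs, and (3.1) applies. Moreover, $\sum_iq_io_i+\sum_tR_t(\ell_t)=\sum_iq_ib_i$. It follows that
$$\sum_iq_i\big(I_i(\lambda)+b_i\big)\ge\lambda\,\mathrm{OPT}-A.$$
Since $\ln\frac1{1-\lambda}=1$, inequality (3.4) bounds the expectation of the left side by $\mathbb E[W]$. This proves Theorem 3.1. ∎

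**Step 3: Decaying Values.** We claim that
$$I_i(\beta)+\beta b_i\ge\beta\,v_i(t)-\pi_t\qquad\text{for all }t\in[a_i,T]. \tag{3.7}$$
For $t<\tau_i$, this follows from (3.5). For $t\ge\tau_i$, Lemma 3.6(a) and $0\le u_i\le w_i$ give $D_i(y)/(1-y)\ge u_i$. The left side is then at least $\beta(u_i+b_i)=\beta w_i\ge\beta v_i(t)$.

Multiply (3.7) by $q_ix_{it}$ and sum as before. Every single block is an epoch, so (3.1) yields
$$B\sum_t\pi_t\le\sum_iq_ib_i+A. \tag{3.8}$$
Combining the two inequalities gives
$$\sum_iq_i\big(I_i(\beta)+(1+\beta)b_i\big)\ge\beta\,\mathrm{OPT}-A.$$
By (3.4) and (1.1), the expectation of the left side is at most $(1+\beta)\,\mathbb E[W]$. This proves Theorem 3.2. ∎

## 4 Tightness: Inefficient Equilibria

In both constructions below, the additive term is negligible.

**Theorem 4.1.** *Fix any mechanism parameters and any $\varepsilon>0$. There are a prior with patient users of size at most $\varepsilon B$ and an equilibrium such that*
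$$\mathbb E[W]\le(1-1/e+\varepsilon)\,\mathbb E[\mathrm{OPT}]\quad\text{and}\quad\mathbb E[A]\le\varepsilon\,\mathbb E[\mathrm{OPT}].$$
*In this equilibrium nobody tips and no valid bid is rejected.*

**Theorem 4.2.** *Fix any mechanism parameters with $c=2$ and any $\varepsilon>0$. There are a prior with known deadlines and a known horizon, and an equilibrium, such that*
$$\mathbb E[W]\le\Big(\frac\beta{1+\beta}+\varepsilon\Big)\mathbb E[\mathrm{OPT}]\quad\text{and}\quad\mathbb E[A]\le\varepsilon\,\mathbb E[\mathrm{OPT}].$$

We normalize $B=1$ throughout this section.

### 4.1 Proof of Theorem 4.1

High-value users will wait for the fee to fall while low-value users fill the blocks. The two groups hold different beliefs, because high-value users are more numerous when the market lasts longer.

**Step 1: The Fee Path.** Let $\delta\le\min\{1/4,(c-1)/2\}$ be the reciprocal of an integer. All users have size $1/n$, where $n$ is a large multiple of $1/\delta$. While the game lasts, block sizes follow this script.

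- *Warm-up.* The first $t_0$ blocks have size $1+\delta$. Choose $t_0\ge1/(\eta\delta)$ so large that the next fee $r_1$ is at least $p_{\min}/\delta^2$.
- *Phases $k=1,\dots,K$.* Phase $k$ consists of blocks $t_{k-1}+1,\dots,t_k$. The last of these has size $1-\delta$ and the others have size $1$. The fee in phase $k$ is $r_k=(1-\eta\delta)^{k-1}r_1$. Let $K$ be the first index with $r_K\le\delta r_1$. Note that $r_K>p_{\min}$.
- *Sale.* Blocks are empty until the fee reaches $p_{\min}$. Then come $L$ *sale blocks* of size $1$, ending at time $t_*$.

Each block $t\le t_K$ is filled by its own *regular users*. They arrive at time $t$, have value $1+\delta$ times the scripted fee, and bid the base fee on arrival if it is at most their value.

There are also $nL$ *bargain hunters*, who arrive at time $t_0+1$. We assign $n$ of them to each sale block. An *active* hunter has value $V=(er_1-p_{\min})/(e-1)$. She bids $p_{\min}$ in her assigned block and abstains otherwise. An inactive hunter has value $0$ and always abstains. No user receives any further signal.

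**Step 2: The Prior.** Put $r_{K+1}=p_{\min}$ and $s_k=(V-r_1)/(V-r_k)$. Then $1=s_1>\dots>s_{K+1}=1/e$. Let $\omega$ be the distribution that spreads mass $s_k-s_{k+1}$ uniformly over phase $k$ and puts mass $1/e$ on $t_*$. Set $N(t)=t$ for $t\le t_K$, and $N(t_*)=L$.

Nature draws the horizon according to
$$\Pr[T=t]=\frac{\omega(t)}{Z\,N(t)},$$
where $Z$ is the normalizing constant. It then activates a uniformly random set of $nN(T)$ hunters. By Bayes' rule, an active hunter's posterior on $T$ is exactly $\omega$.

The average of $1/t$ over phase $k$ tends to $0$ as $t_k\to\infty$. We can therefore choose $t_1,\dots,t_K,L,n$, in this order, so large that:

1. $\Pr[T>t_k]\le\frac\delta2\Pr[T=t_k]$ for $1\le k\le K$;
2. the average of $t_{k-1}/t$ over phase $k$ is at most $\delta$ for each $k$, and $t_*-L\le\delta L$;
3. $1/n\le\delta\Pr[T=t]$ for every $t$ in the support of $T$.

**Step 3: Equilibrium.** Every block has room for one more user, so tipping is useless. A waiting user learns only that the game is still running. It thus suffices to check deviations that buy at the base fee in one planned block.

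An active hunter who plans to buy in phase $k$ earns at most $s_k(V-r_k)=V-r_1$ per unit. Any later purchase earns at most $s_{K+1}(V-p_{\min})=V-r_1$. Her prescribed strategy attains this amount. Inactive hunters cannot gain.

A regular user of block $t$ in phase $k$ earns $\delta r_k$ by buying at once. If she waits, the fee in the rest of the phase is at least $(1-1/n)r_k$. By condition 3, a later purchase in the same phase earns at most
$$\big(1-\Pr[T=t]\big)(\delta+1/n)\,r_k\le\delta r_k.$$
By condition 1, a purchase after the phase earns at most $\frac\delta2(1+\delta)r_k\le\delta r_k$.

If a warm-up user waits, her block still has size at least $1$. The fee then stays at or above her arrival fee through phase 1. The game outlasts phase 1 with probability at most $\delta/2$, so she cannot gain either.

**Step 4: Welfare.** If $T=t$ lies in phase $k$, then
$$W\le(1+\delta)\,r_k\,t+(1+\delta)^2\,V\,t_{k-1},\qquad \mathrm{OPT}\ge V(t-t_0).$$
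If $T=t_*$, then $W\le VL+(1+\delta)^2Vt_K$ and $\mathrm{OPT}\ge VL$. By condition 2, we get $Z\,\mathbb E[\mathrm{OPT}]\ge(1-\delta)V$ and
$$
\begin{aligned}
Z\,\mathbb E[W]&\le\sum_{k=1}^K(s_k-s_{k+1})\,r_k+\frac Ve+O(\delta V)\\
&=V-(V-r_1)\sum_{k=1}^K\Big(1-\frac{s_{k+1}}{s_k}\Big)+O(\delta V).
\end{aligned}
$$
The equality substitutes $r_k=V-(V-r_1)/s_k$.

We have $V-r_1=(V-p_{\min})/e\ge(1-\delta^2)V/e$. Each term of the last sum equals $(r_k-r_{k+1})/(V-r_{k+1})=O(\delta)$. The sum is therefore $(1-O(\delta))\ln(s_1/s_{K+1})=1-O(\delta)$. Hence $Z\,\mathbb E[W]\le(1-1/e+O(\delta))V$.

Finally, $Z\,\mathbb E[A]\le(1+\delta)p_{\min}+p_1/(\eta t_0)=O(\delta V)$. Taking $\delta$ small completes the proof. ∎

### 4.2 Proof of Theorem 4.2

Write $p=p_{\min}$, and fix $V\ge p$ and $\delta\in(0,1)$. The game starts with empty blocks until the fee equals $p$. It continues with $G$ independent two-block gadgets and one final block.

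In each gadget, nature draws $r\in[0,\beta]$ with $\Pr[r\le z]=(1-\beta)/(1-z)$ for $z\in[0,\beta]$. Four users arrive in the gadget's first block. They receive no signals, and ties are broken in the order listed.

| User | Size | Value | Deadline |
|---|---|---|---|
| $h$ | $1$ | $p+V$ | first block |
| $f$ | $1$ | $p+rV$ | second block |
| $g$ | $\delta$ | $p+rV$ | first block |
| $g'$ | $1$ | $p+rV$ | first block |

User $h$ bids $p$. The other three bid their values in the first block if $r>0$, and abstain if $r=0$.

Two patient *enforcers*, each of size $1$ and value $p+V$, are present from the start. If some gadget's first block contains $g'$ but not $f$, they bid $p+V$ in its second block. Otherwise they bid only in the final block, where they bid $p$.

In equilibrium play, a gadget's first block is $\{h\}$ if $r=0$ and $\{f,g\}$ otherwise. Its second block is empty, so the fee returns to $p$. No deviation is profitable:

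- If $h$ bids $p+zV$ with $z\ge0$, she wins exactly when $r\le z$. She earns $V(1-z)\Pr[r\le z]\le V(1-\beta)$, which is her current utility.
- If $r=0$, the values of $f,g,g'$ equal the lowest possible price.
- If $r>0$ and one of $f,g,g'$ bids below her value, the other two leave no room for her. Only $f$ can use the second block, and there she would have to match the enforcers' bid, which exceeds her value.
- The enforcers already pay the lowest possible price.

By (1.1), $\mathbb E[r]=\beta-(1-\beta)\ln\frac1{1-\beta}=\beta^2+\beta-1$. The expected welfare of a gadget is therefore at most
$$V\big(1-\beta+(1+\delta)\mathbb E[r]\big)+2p\le V(\beta^2+\delta)+2p.$$
The benchmark can schedule $h$ and then $f$, for an expected value of at least $V(1+\mathbb E[r])=V(\beta^2+\beta)$. The enforcers add only $2(p+V)$ to the total welfare, and $A$ does not depend on $V$. Taking $\delta$ small and $G,V$ large proves the theorem. ∎

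## 5 Guarantees for Other Fee Markets

Values in this section are arbitrary non-increasing functions of time, unless stated otherwise.

### 5.1 Public Bids

Suppose that after each block, users may also learn any or all of the losing bids. Bids within a block remain simultaneous.

**Theorem 5.1.** *With public bids, every equilibrium satisfies $\mathbb E[W]\ge\frac3{40}\,\mathbb E[\mathrm{OPT}]-\mathbb E[A]$.*

A failed deviation can now be punished, so the deviator gets only one attempt. The next lemma tells her when to make it. It is in the spirit of Drucker's prediction strategies [19].

**Lemma 5.2.** *Blocks labeled cheap or expensive are revealed one at a time. There is a randomized rule that selects at most one block, before seeing its label, with the following property. If cheap blocks form a strict majority of a prefix, then the rule selects a cheap block of that prefix with probability at least $1/5$.*

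*Proof of Theorem 5.1.* Call block $t\in[a_i,T]$ *cheap for $i$* if $\pi_t<\frac25v_i(t)$ in equilibrium play. Split the benchmark as $\mathrm{OPT}=\mathrm{OPT}_1+\mathrm{OPT}_2$. The first part counts the pairs $(i,t)$ for which cheap blocks form a strict majority of $[a_i,t]$.

Let $\sigma$ be the block that Lemma 5.2 selects from user $i$'s labels, and let $C$ be the event that a cheap block is selected. Consider the deviation that follows the equilibrium before $\sigma$, bids $\frac25v_i(\sigma)$ at $\sigma$ if $i$ is still pending, and abstains afterward. Let $F$ be the event that this bid is placed. Outside $F$, the deviation changes nothing. The equilibrium condition and Lemma 2.1(b) give
$$\mathbb E[q_iw_i\mathbf 1_F]\ge\mathbb E[q_iu_i\mathbf 1_F]\ge\tfrac35\,\mathbb E[q_iv_i(\sigma)\mathbf 1_{C\cap F}].$$
On $C\setminus F$, user $i$ was included before $\sigma$, so $w_i\ge v_i(\sigma)$. Hence $\mathbb E[q_iw_i]\ge\frac35\mathbb E[q_iv_i(\sigma)\mathbf 1_C]$.

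Condition on nature's draw. By Lemma 5.2, the expectation of $v_i(\sigma)\mathbf 1_C$ is at least $v_i(t)/5$ for each pair $(i,t)$ counted in $\mathrm{OPT}_1$. Therefore $\mathbb E[\mathrm{OPT}_1]\le\frac{25}3\mathbb E[W]$.

For $\theta>0$, let $H_\theta=\{t:\pi_t\ge\theta\}$. Let $J_\theta$ be the set of blocks $t$ such that at least half of some interval $[s,t]$ lies in $H_\theta$. Take the largest element of $J_\theta$ and its interval, then repeat with the largest element to the left of that interval. This covers $J_\theta$ by disjoint intervals, so $|J_\theta|\le2|H_\theta|$.

If $(i,t)$ is counted in $\mathrm{OPT}_2$, then $t\in J_\theta$ for all $\theta\le\frac25v_i(t)$, because values are non-increasing. Thus
$$\tfrac25\,\mathrm{OPT}_2\le\int_0^\infty B\,|J_\theta|\,d\theta\le2B\sum_t\pi_t.$$
Inequality (3.8) holds for all bids. Expected payments are at most $\mathbb E[W]$, since every user can abstain. So $\mathbb E[\mathrm{OPT}_2]\le5\,\mathbb E[W+A]$. Adding the two bounds gives $\mathbb E[\mathrm{OPT}]\le\frac{40}3\mathbb E[W]+5\,\mathbb E[A]$. ∎

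### 5.2 The Exponential Update

The papers [2, 5] analyze the rule $p_{t+1}=\max\{p_{\min},\,p_te^{\eta(Q_t-B)/B}\}$. Put $\eta'=1-e^{-\eta}$ and $\kappa=c(e^\eta-1)/(e^{c\eta}-1)\le1$. For Ethereum's parameters, $\kappa>0.937$.

**Corollary 5.3.** *Under the exponential rule, Theorems 3.1, 3.2 and 5.1 hold with their constants multiplied by $\kappa$, and with $\eta'$ in place of $\eta$ in $A$.*

*Proof.* By convexity, $e^{\eta(z-1)}\le1+\eta'(z/\kappa-1)$ for $z\in[0,c]$. So (2.1) holds with step size $\eta'$ and target $\kappa B$. Inequality (3.2) also holds with $\kappa B$ in place of $B$, and hence so does Lemma 3.4. Now repeat the proofs with the schedule $\kappa x$. ∎

Theorem 4.1 also holds for this rule. The proof is the same, with $r_k=e^{-\eta\delta(k-1)}r_1$.

### 5.3 Multiple Resources

Let there be $d$ resources, each with target $B=1$ and its own fee $p^{(j)}$, initially $p_1$. User $i$ has a size vector $q_i\in[0,1]^d$. Values and bids are now totals, and the benchmark obeys (2.2) for every resource. Bids are sealed.

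We consider a variant of EIP-1559 with no cap, which raises fees after each sale, as in [3]. In each block, the pending users are scanned in an order drawn by nature. User $i$ is included, and pays her bid, if that bid is at least $\sum_jp^{(j)}q_{ij}$. Each fee $p^{(j)}$ is then multiplied by $e^{\eta q_{ij}}$. At the end of the block, $p^{(j)}$ is replaced by $\max\{p_{\min},e^{-\eta}p^{(j)}\}$.

**Theorem 5.4.** *Every equilibrium of this mechanism satisfies*
$$\mathbb E[W]\ge e^{-\eta}\frac\beta{1+\beta}\,\mathbb E[\mathrm{OPT}]-d\,\mathbb E[A].$$
*Suppose also that $p_1\le H$, and that $v_i(t)\le Hq_{ij}$ whenever $q_{ij}>0$. Then, almost surely, any $k$ consecutive blocks use at most $k+\eta^{-1}\ln(H/p_{\min})$ of each resource.*

*Proof.* Let $\pi_{tj}$ be the fee of resource $j$ just before the decrease that ends block $t$. Lemma 2.1(a) still holds. A user who is left out would have been included with any bid above $\sum_j\pi_{tj}q_{ij}$. Lemmas 3.5 and 3.6 use only these two facts. So (3.4) holds with unit weights, and (3.7) holds with $\sum_j\pi_{tj}q_{ij}$ in place of $\pi_t$.

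Including user $i$ raises the sum of the fees by at most $(e^\eta-1)b_i$. The end of block $t$ lowers this sum by at least $(1-e^{-\eta})\sum_j(\pi_{tj}-p_{\min})$. The sum starts at $dp_1$ and stays positive. Hence
$$\sum_ib_i\ge e^{-\eta}\sum_{t,j}\pi_{tj}-dA.$$
Use this in place of (3.8), and repeat Step 3 of Section 3.3 with the schedule $e^{-\eta}x$. This gives the welfare bound.

By Lemma 3.5, nobody buys resource $j$ at a fee above $H$, so fees never exceed $e^\eta H$. If $k$ consecutive blocks use $Q$ units of resource $j$, its fee reaches at least $p_{\min}e^{\eta(Q-k+1)}$. Comparing these two bounds proves the second claim. ∎

## 6 Conclusions and Open Questions

With sealed bids, strategic users cost EIP-1559 at most a $1/e$ fraction of the optimal welfare when they are patient, and at most a $0.5431$ fraction when their values decay. These losses are attained in the limit. The only property of the fee dynamics behind the guarantees is inequality (2.1), summed over epochs.

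Three questions remain open.

**(1).** The threat used in Theorem 4.2 is not credible. Do sequentially rational equilibria have a better ratio? Similarly, Theorem 4.1 uses correlated values and an uncertain horizon. What is the ratio without them?

**(2).** What is the exact constant with public bids? We do not expect $3/40$ to be tight.

**(3).** Our builder is myopic. How much welfare survives when builders also manipulate future fees?

## Appendix A. Omitted Proofs

### A.1 Proof of Lemma 2.1

Raising a bid moves the user earlier in the scan and leaves the order of the others unchanged. The space already used at her turn can only decrease. A user who is skipped has no effect on the scan. This proves (a).

A bid above $\pi_t$ is valid, and the users scanned before it have total size at most $B$. Since $q_i\le(c-1)B$, the transaction fits. This proves (b).

If $\pi_t>p_t$, then by minimality the bids of at least $\pi_t$ have total size greater than $B$. If all of them are included, (c) follows. Otherwise one of them, from some user $i$, is skipped. At that moment more than $cB-q_i\ge B$ units are already included, all with bids of at least $\pi_t$. ∎

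### A.2 Proof of Lemma 3.5

Let user $i$ replace each prescribed bid by the smaller of that bid and $v_i(t)$. Her utility is then never negative. By Lemma 2.1(a), lowering a losing bid changes nothing, so the play is unchanged before $\tau_i$. If $u_i\ge0$, her utility is unchanged. If $u_i<0$, it strictly increases. In equilibrium, the second event must therefore have probability zero. ∎

### A.3 Proof of Lemma 5.2

The *depth* of a block is the number of expensive blocks before it minus the number of cheap blocks before it. The rule hands out at most one unit of probability mass. A block of depth $j$ receives $2^{-j}/5$, or all the remaining mass if that is less. The rule stops once the depth becomes negative.

Draw $\xi$ uniformly from $(0,1)$ and select the first block at which the cumulative mass reaches $\xi$. A block's mass depends only on earlier labels, so the selection is made online.

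Suppose cheap blocks form a strict majority of a prefix. The first block after which the depth is negative lies in this prefix. It is cheap and has depth $0$. If it receives mass $1/5$, we are done.

Otherwise the mass runs out at some block $k$ no later than this one. Let $j\ge0$ be the depth of $k$. Among the blocks before $k$, match each expensive block of depth $m$ with the next cheap block of depth $m+1$, if there is one. The expensive block has twice the mass of its partner. The unmatched expensive blocks have depths $0,\dots,j-1$, one at each depth.

Let $M$ be the total mass on cheap blocks before $k$. Counting block $k$ as well, we get
$$1\le3M+\frac15\sum_{m=0}^j2^{-m}\le3M+\frac25.$$
Hence $M\ge1/5$. ∎
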